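\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\om}{\omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sV}{\mathsf V}
\newcommand{\be}{\mathbf e}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\spec}{spec}
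\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[A topological obstruction to stability of Turing patterns]{A topological obstruction to stability of convective Turing patterns with conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Continuing the one-dimensional analysis of Wheeler and Zumbrun \cite{WZ1,WZ2}, we study the small periodic waves born at a convective Turing bifurcation with $r$ conservation laws in dimension $d\ge2$. We show that for a generic parabolic system all of these waves are spectrally and nonlinearly unstable, unless $r$ is a multiple of the Hurwitz--Radon type number $N_d=4,8,8,16,\dots$ ($d=2,3,4,5,\dots$). If $r$ is such a multiple, an open set of systems has diffusively stable waves. In particular, with one, two or three conservation laws in the plane, the Eckhaus band is generically empty. The proof rests on a stability criterion, valid in every dimension and sharp up to marginal cases, which can hold in all directions only if a certain vector bundle over projective space is trivial. For odd $r$, waves of amplitude $\e$ generically have growth rate $\e^{4/3}$, faster than the Ginzburg--Landau rate $\e^2$. The instability criteria apply also to isotropic and incompletely parabolic systems such as occur in biomorphology.
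\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, motivated by the fact that the tissues and fluid layers in which patterns form are two- or three-dimensional, we determine the numbers of conservation laws for which a convective Turing bifurcation in dimension $d\ge2$ can produce stable periodic waves in a way that survives perturbation of the equations.

\subsection{Turing bifurcation with conservation laws}
We consider systems
\begin{equation}\label{sys}
\partial_tu+\sum_{j}\partial_j\sF^j(u)=\sG(u,\nabla u)+\sum_{j,l}\partial_j\big(\sV^{jl}(u)\partial_lu\big),\qquad x\in\R^d,\ u\in\R^n,
\end{equation}
depending on a parameter $\mu$, in which the first $r\geq1$ components of $\sG$ vanish. At $\mu=0$ the state $u=0$ loses stability to a plane wave with wave vector $k_*\ne0$. In the frame moving with the group velocity, the amplitude $\e A$ of this wave and the mean $\e^2B$ of the conserved variables formally satisfy, on scales $x\sim\e^{-1}$ and $t\sim\e^{-2}$,
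\begin{equation}\label{amp}
\begin{aligned}
&A_T=a(\nabla,\nabla)A+bA+c|A|^2A+(qB)A,\\
&B_T+\e^{-1}\textstyle\sum_j\partial_j\big(f_jB+h_j|A|^2\big)=\text{second-order terms}.
\end{aligned}
\end{equation}
Here $q\in\C^{1\times r}$, $f_j\in\R^{r\times r}$ and $h_j\in\R^r$. We write
\[
p=\Re q,\qquad f(\om)=\textstyle\sum_j\om_jf_j,\qquad h(\om)=\sum_j\om_jh_j .
\]

\subsubsection{The one-dimensional theory}
Coupling to a conserved mean mode was studied by Matthews and Cox \cite{MC} in the reflection-symmetric case, where the singular term is absent. That term appears, with $q=0$, in work of H\"acker, Schneider and Zimmermann \cite{HSZ}; see \cite{RR} for a related model with an advected field. Wheeler and Zumbrun \cite{WZ1} derived the fully coupled system for $d=1$ and obtained necessary conditions for stability of the bifurcating waves. In \cite{WZ2} they took up sufficiency, and identified two ingredients. One is stability within the \emph{Darcy model}, obtained by setting the singular term to zero, which replaces $c$ by $c-qf^{-1}h$. The other is a sign condition for each of the $r$ mean modes. These conditions are open, and can be met for every $r$.

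\subsubsection{The multidimensional problem}
For $d\ge2$ there is a nonlinear theory that takes diffusive spectral stability as a hypothesis; see \cite{OZ2} for plane waves of viscous conservation laws and \cite{RW} for doubly periodic patterns. Hyperbolicity of the averaged equations is a known necessary condition \cite{OZ1}. Small stripes with weak advection and no conservation law are treated in \cite{YRS}. We know of no earlier result deciding whether the waves of \cite{WZ1} can withstand multidimensional perturbations.

A difficulty is visible already for $r=1$. In the direction $\om$, the Darcy model has Landau coefficient
\begin{equation}\label{chat}
\hat c(\om)=c-qf(\om)^{-1}h(\om).
\end{equation}
The linear function $f(\om)$ must vanish in some direction, and there $\Re\hat c$ will typically pass through $\pm\infty$. For $r=2$ the matrix $f(\om)$ can be invertible in all directions, but its eigenvectors then turn through half a revolution as $\om$ turns through a whole one. This proves to be just as destructive.

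\subsection{Main results}
Let
\[
N_d=2^{\,1+\#\{0<j<d\ :\ j\equiv0,1,2,4\ (\mathrm{mod}\ 8)\}},\qquad
\begin{array}{c|cccc}d&2&3,4&5,\dots,8&9\\\hline N_d&4&8&16&32\end{array}
\]
and let $\cT$ be the class of parabolic systems \eqref{sys} undergoing a nondegenerate Turing bifurcation at a single pair $\pm k_*$, as defined in Section \ref{s:prelim}. Our principal result, Theorem \ref{t:main}, is the following dichotomy for $d\ge2$.

\begin{quote}\emph{If $N_d$ does not divide $r$, then for an open and dense set of systems in $\cT$ all small bifurcating waves are spectrally and nonlinearly unstable. If $N_d$ divides $r$ and $n\ge r+2$, then a nonempty open set of systems in $\cT$ has diffusively stable waves of every small amplitude.}\end{quote}

In the first case no relation is imposed between the amplitude, wave vector and mean of the wave. Robust stability thus requires at least four conservation laws in the plane and at least eight in space.

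Our second result, on which the first depends, is a stability criterion in all dimensions. If $s$ is a real semisimple eigenvalue of $f(\om)$ with eigenprojection $P_s$, define its \emph{coupling constant}
\begin{equation}\label{chi}
\chi=pP_sh(\om).
\end{equation}
If $\chi\neq0$ and $s\chi\ge0$ for a single $\om$ and $s$, all small waves are unstable (Theorem \ref{t:inst}). If instead the eigenvalues are simple with $s\chi<0$ in every direction, stability is decided, up to marginal cases, by the nonlocal Darcy model (Theorem \ref{t:stab}). The systems covered by these alternatives are dense in $\cT$ (Proposition \ref{p:dense}).

Third, at a \emph{resonance} $s=0$, $\chi\ne0$, the growth rate is of exact order $\e^{4/3}$ (Theorem \ref{t:res}). This is the generic situation when $r$ is odd.

Finally, the existence and spectral instability results need neither complete parabolicity nor uniqueness of $\pm k_*$. In Section \ref{s:sym} we use this to obtain explicit instability criteria for isotropic systems, the class containing the vasculogenesis models that motivated \cite{WZ1}.

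\subsection{Discussion and open problems}
Several ingredients are borrowed. The relaxation structure of \eqref{amp} at frequencies of order $\e^2$, the division into frequency regimes, and the smoothness of the phase eigenvalue across regimes were observed for $d=1$ in \cite{WZ2}, and we claim nothing new in that dimension. The sign condition on $s\chi$ is a form of Whitham's subcharacteristic condition \cite[Ch.~10]{W}. Instability of a wave whose group velocity resonates with a long wave is classical in conservative media \cite{Ha,ZR}. The nonlocal Darcy model is of Davey--Hocking--Stewartson type \cite{DHS}.

The topological argument and the pencil \eqref{pencil} are adapted from work of Lax \cite{L} and Friedland, Robbin and Sylvester \cite{FRS} on multiple characteristics. Their obstruction begins in dimension three. Here the covector $p$ orients the eigenvectors, and this produces an obstruction already in the plane.

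The results have two limits. On the stable side we prove diffusive spectral stability, and do not carry out a nonlinear iteration. Also, genericity refers to the whole class $\cT$. A symmetry can protect a pattern, as the example in Section \ref{s:sym} shows; when $N_d\nmid r$, Theorem \ref{t:main} says that arbitrarily small perturbations remove this protection near onset. A complete criterion within a given symmetry class remains open. So does the nature of the dynamics that replace the unstable waves.

\section{Preliminaries}\label{s:prelim}

The coefficients of \eqref{sys} are smooth in all arguments, including $\mu$, and $\sG(0,0)=0$. With $\Pi:\R^n\to\R^r$ the projection on the first $r$ coordinates, $\Pi\sG\equiv0$. Let $S(k,\mu)$ be the Fourier symbol of the linearization about $0$, and let $S(k,0)=S^0+S^1(k)+S^2(k)$ be its decomposition into homogeneous parts. The letter $\om$ denotes a unit vector.

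\begin{hypothesis}\label{h:loc}\
\begin{enumerate}
\item Zero is a semisimple eigenvalue of $S^0$ of multiplicity $r$.
\item For some $k_*\ne0$ and $\Omega_*\in\R$, $i\Omega_*$ is an algebraically simple eigenvalue of $S(k_*,0)$. Its continuation $\lambda_*$ satisfies $\Re\nabla_k\lambda_*=0$ and $\Re\partial_\mu\lambda_*>0$ at $(k_*,0)$. The matrices $S(jk_*,0)-ij\Omega_*$ are invertible for integers $|j|\ge2$.
\item There is a possibly empty set $\mathcal I$ of rows in which all $\sV^{jl}$ vanish identically, such that the matrix formed by the rows $\mathcal I$ of $S^1(k_*)-i\Omega_*$ and the remaining rows of $S^2(k_*)$ is invertible.
\end{enumerate}
\end{hypothesis}

Condition (3) allows incomplete parabolicity, provided the wave is noncharacteristic.

By (1), the small constant solutions form a family $u_0(m,\mu)$ with $\Pi u_0=m\in\R^r$. The map $R=\partial_mu_0(0,0)$ has range $\ker S^0$, and $\Pi R=I$. Let $\lambda_*(k,\mu,m)$ be the critical eigenvalue of the symbol about $u_0$. Let $\phi$ and $\ell$ be right and left eigenvectors at $(k_*,0,0)$, with $\ell\phi=1$. Passing to the frame moving with the group velocity $v_g=-\Im\nabla_k\lambda_*$ replaces $\sF^j$ by $\sF^j-v_{g,j}u$. We work in this frame, so that $\nabla_k\lambda_*(k_*,0,0)=0$, and set at the bifurcation point
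\[
a=-\tfrac12D_k^2\lambda_*,\qquad q=\partial_m\lambda_*,\qquad f_j=\Pi\sF^j_uR .
\]
For small $\xi$, the restriction of $S(\xi,0)$ to its spectral subspace near zero is given, in the coordinates $\Pi u$, by a matrix
\[
S_{\rm low}(\xi)=-if(\xi)-e(\xi)+O(|\xi|^3),
\]
with $e$ real and quadratic in $\xi$.

\begin{hypothesis}\label{h:glob}\
\begin{enumerate}
\item The eigenvalues of $S^2(\om)$ have negative real part. So do those of $S(k,0)$, $k\in\R^d$, apart from $0$ at $k=0$ and $\pm i\Omega_*$ at $\pm k_*$. The form $\Re a$ is positive definite.
\item There is a continuous family of symmetric positive definite matrices $\Sigma(\om)$ such that $\Sigma(\om)f(\om)$ is symmetric and $y\cdot\Sigma(\om)e(\om)y>0$ for every real eigenvector $y$ of $f(\om)$. Either every $f(\om)$ has simple eigenvalues, or $\Sigma$ is constant.
\end{enumerate}
\end{hypothesis}

Condition (2) says that the equilibrium conservation laws are strictly hyperbolic or Friedrichs symmetrizable, with all characteristic families damped. For fixed $d,n,r$, we let $\cT$ be the set of systems, marked with $(k_*,\Omega_*)$, that satisfy both hypotheses. Convergence in $\cT$ means convergence of $(k_*,\Omega_*)$ and $C^3$ convergence of the coefficients near the origin.

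\begin{lemma}\label{l:low}
Under Hypothesis \ref{h:glob}(2) there are $C,\xi_0>0$ such that
\[
|(\Lambda-S_{\rm low}(\xi))^{-1}|\le C(\Re\Lambda+|\xi|^2)^{-1}\qquad\text{for }\Re\Lambda\ge0,\ 0<|\xi|\le\xi_0 .
\]
The constants may be taken uniform over nearby systems that have the same $S^0$ and whose $f(\om)$ is symmetrized by the same $\Sigma(\om)$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence along which $\xi\to0$, $\xi/|\xi|\to\om$, the systems converge, and unit vectors $y$ satisfy $(\Lambda-S_{\rm low})y=o(\Re\Lambda+|\xi|^2)$. Pairing with $\Sigma y$ gives
\[
\Re\Lambda\;y^*\Sigma y+\Re\big(y^*\Sigma e(\xi)y\big)=o(\Re\Lambda+|\xi|^2).
\]
Hence $\Re\Lambda=O(|\xi|^2)$ and $(\Lambda+if(\xi))y=O(|\xi|^2)$, so a subsequence of the $y$ converges to an eigenvector of $f(\om)$. The left side is then at least a positive multiple of $\Re\Lambda+|\xi|^2$, a contradiction.
\end{proof}

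We shall use two classical facts. The first is \cite[Theorem 7.4]{A}, and the second is the Hurwitz--Radon theorem \cite{Ra}.

\begin{proposition}\label{p:top}
Let $d\ge2$.
\begin{enumerate}
\item If $\mathbb L$ is the tautological line bundle over $\R P^{d-1}$, then $[\mathbb L]-1$ has order $N_d/2$ in $\widetilde{KO}(\R P^{d-1})$.
\item If $N_d/2$ divides $r'$, there is a linear map $\mathcal O:\R^d\to\R^{r'\times r'}$ such that $\mathcal O(\om)$ is orthogonal for every unit vector $\om$.
\end{enumerate}
\end{proposition}

\section{Lyapunov--Schmidt reduction: existence}

\subsection{An example model}
Given symmetric matrices $f_j$, vectors $h_j$ and a real covector $p$, consider the following system for $(B,z)\in\R^r\times\C\cong\R^{r+2}$:
\begin{equation}\label{model}
\begin{aligned}
&z_t=(\nabla-i\be_1)\cdot(\nabla-i\be_1)z+\mu z-|z|^2z+(pB)z,\\
&B_t+\textstyle\sum_j\partial_j(f_jB+h_j|z|^2)=\Delta B.
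\end{aligned}
\end{equation}
The eigenvalues of its symbol are $\mu-|k\mp\be_1|^2$ and those of $-if(k)-|k|^2$. It therefore lies in $\cT$, with $k_*=\be_1$, $\Omega_*=0$ and $a(\xi,\xi)=|\xi|^2$. It has the waves $z=\e e^{ik\cdot x}$, $B=m$ at $\mu=\e^2+|k-\be_1|^2-pm$. With $\phi=(0,\frac12,-\frac i2)$, the coefficients defined above and below are $c=-1$, $q=p$, and the given $f$ and $h$.

\subsection{The general case}
Assume Hypothesis \ref{h:loc}. A function $U(\theta)$, $\theta=k\cdot x+\Omega t$, solves \eqref{sys} if
\[
\cN(U;k,\mu,\Omega):=-\Omega U'-\sum_jk_j\Big(\sF^j(U)-\sum_lk_l\sV^{jl}(U)U'\Big)'+\sG(U,k\otimes U')=0 .
\]
We work with $2\pi$-periodic functions and write $\langle\cdot\rangle$ for the mean. Let $\mathcal X=H^3$, and let $\mathcal Y$ consist of the functions whose rows $\mathcal I$ lie in $H^2$ and whose other rows lie in $H^1$. Then $\cN$ is smooth from a neighborhood of $0$ in $\mathcal X$ to $\mathcal Y$.

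Its derivative $L_*$ at the bifurcation point has Fourier multipliers $S(jk_*,0)-ij\Omega_*$. After dividing the rows $\mathcal I$ by $j$ and the others by $j^2$, these converge to an invertible matrix as $|j|\to\infty$. So $L_*$, with domain $\mathcal X$, has compact resolvent on $\mathcal Y$. Zero is a semisimple eigenvalue of multiplicity $r+2$, with eigenprojection $EQ$, where
\[
E(z_+,z_-,m)=z_+\phi e^{i\theta}+z_-\bar\phi e^{-i\theta}+Rm,\qquad
QY=\big(\ell\hat Y(1),\ \bar\ell\hat Y(-1),\ \Pi\langle Y\rangle\big).
\]

By the implicit function theorem there is a unique small real $\tilde U(z,m;k,\mu,\Omega)$ with $Q\tilde U=(z,\bar z,m)$ and $(I-EQ)\cN(\tilde U)=0$. Since $\Pi\langle\cN\rangle\equiv0$, and translation in $\theta$ rotates $z$,
\begin{equation}\label{LS}
\cN(\tilde U)=E(zg,\overline{zg},0),\qquad g=g(|z|,m;k,\mu,\Omega),
\end{equation}
where $g$ is smooth and even in its first argument, which we call $\e$. At $z=0$ we have $\tilde U=u_0(m,\mu)$. Differentiating \eqref{LS} there in $z$, and applying the left eigenvector for $\lambda_*$, shows that $g|_{\e=0}$ is $\lambda_*(k,\mu,m)-i\Omega$ times a smooth factor equal to $1$ at the bifurcation point. As $\Re\partial_\mu\lambda_*\ne0$, the equation $g=0$ can be solved for $(\mu,\Omega)$. We have shown the following.

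\begin{proposition}\label{p:exist}
There is a smooth family of solutions $(U,\mu,\Omega)$ of $\cN=0$, parametrized by $(\e,k,m)$ near $(0,k_*,0)$, with $QU=(\e,\e,m)$ and $\mu=O(\e^2+|k-k_*|^2+|m|)$. The change $\e\to-\e$ fixes $(\mu,\Omega)$ and shifts $\theta$ by $\pi$. Every nonconstant solution near the bifurcation point is a translate of one of these with $\e>0$.
\end{proposition}

Put $\nu=|\e|+|k-k_*|+|m|$. A statement holds for \emph{all small waves} if it holds whenever $\e>0$ and $\nu$ is sufficiently small.

Let $\cJ^j(U;k)=\Pi\langle\sF^j(U)-\sum_lk_l\sV^{jl}(U)U'\rangle$ be the mean flux. We define, at the bifurcation point,
\[
c=\tfrac12\partial_\e^2g,\qquad h_j=\tfrac12\partial_\e^2\cJ^j(\tilde U;k_*).
\]
Explicitly,
\begin{equation}\label{hform}
h_j=\Pi\Big(\sF^j_{uu}(\phi,\bar\phi)+\sF^j_u\psi-2\sum_lk_{*,l}\Re\big(i(\sV^{jl}_u\bar\phi)\phi\big)\Big).
\end{equation}
Here $\Pi\psi=0$, and $-S^0\psi$ is the mean of the quadratic part of $\sG$ along $\phi e^{i\theta}+c.c.$ Rescaling $\phi$ multiplies $c$ and $h$ by a common positive number, and amounts to rescaling $\e$. With $|\phi|$ fixed, $a,c,q,f,h$ are continuous on $\cT$.

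\section{The reduced spectral problem}

Perturbations $e^{\Lambda t+i\xi\cdot x}Y(\theta)$ of a wave satisfy $\Lambda Y=L_\xi Y$. The Bloch operator $L_\xi$ is obtained from $D_U\cN$ by letting the spatial gradient act on $Y$ as $k\partial_\theta+i\xi$. Since $L_{\xi+k}$ is conjugate to $L_\xi+i\Omega$, it is enough to consider the slab $|\xi\cdot k|\le|k|^2/2$.

The wave is \emph{spectrally unstable} if some $L_\xi$ has an eigenvalue with positive real part. It is \emph{diffusively stable} if zero is an eigenvalue of $L_0$ of algebraic multiplicity $r+1$ and, for some $\delta>0$,
\[
\Re\spec L_\xi\le-\delta\min\{|\xi|^2,1\}\quad\text{throughout the slab}.
\]

We use the notation
\[
[[x+iy]]=\begin{pmatrix}x&-y\\y&x\end{pmatrix},\qquad
\cC(c)=\begin{pmatrix}2\Re c&0\\2\Im c&0\end{pmatrix},\qquad
\cA(\kappa,\sigma)=-[[a(\sigma,\sigma)]]+2i[[ia(\kappa,\sigma)]].
\]

\begin{proposition}\label{p:red}
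Assume Hypothesis \ref{h:loc}. For small $\nu$ and $\xi=\vs\om$ with $\vs\in\R$ small, the eigenvalues of $L_\xi$ in a fixed disc about zero are, with multiplicity, those of a matrix
\[
M=\begin{pmatrix}M_1&\e^2D\\-i\vs H&-i\vs W\end{pmatrix}
\]
with diagonal blocks of sizes $2$ and $r$. The matrices $M_1,D,H,W$ are smooth in $(\e,k,m,\vs,\om)$, including at $\e=0$, and $\vs\to-\vs$ changes them into their complex conjugates. The second columns of $M_1$ and $H$ vanish at $\vs=0$. Moreover,
\begin{align*}
M_1&=\e^2\cC(c)+\cA(k-k_*,\xi)+O\big(\nu\e^2+|\vs|(\e^2+|k-k_*|^2+|m|+\vs^2)\big),\\
D&=\begin{pmatrix}\Re q\\\Im q\end{pmatrix}+O(\nu+|\vs|),\qquad
H=\big(2h(\om),\,0\big)+O(\nu+|\vs|),\qquad W=f(\om)+O(\nu+|\vs|),
\end{align*}
and $-i\vs W=S_{\rm low}(\xi)$ when $\nu=0$.
\end{proposition}

\begin{proof}
The operator $L_\xi:\mathcal X\to\mathcal Y$ is a smooth perturbation of $L_*$. Its Riesz projection $P$ for a small disc is therefore smooth, has rank $r+2$, and satisfies $P=EQ+O(\nu+|\vs|)$. Put $\Phi=PE(QPE)^{-1}$, so that $Q\Phi=I$ and $P=\Phi QP$. Then $QL_\xi\Phi$ represents $L_\xi$ on the range of $P$. We introduce amplitude, phase and mean coordinates by
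\[
T(\varrho,\vartheta,w)=(\varrho+i\vartheta,\ \varrho-i\vartheta,\ \e w),\qquad M=T^{-1}QL_\xi\Phi T.
\]

The shift by $\pi$ shows that the diagonal blocks of $QL_\xi\Phi$ are even in $\e$ and the off-diagonal blocks are odd. Hence $M$ is smooth, $M_1$ is even in $\e$, and the upper right block is divisible by $\e^2$. The symmetry in $\vs$ holds because the equations are real. By conservation,
\[
\Pi\langle L_\xi Y\rangle=-i\sum_j\xi_j\cJ^j_\xi Y,
\]
where $\cJ_\xi^j$ is the Bloch linearization of the mean flux. So the last rows have the stated form, with
\begin{equation}\label{HW}
(H,\ W)=\e^{-1}\sum_j\om_j\cJ^j_\xi\Phi T .
\end{equation}

Now take $\xi=0$. Since $L_0U'=0$ and $QU'=\e(i,-i,0)$, the second column of $\Phi T$ is $U'/\e$. Also $\cJ_0^jU'=0$, being the mean of a derivative. Thus the second columns of $M_1$ and $H$ vanish.

Let $\Xi$ be the derivative of $\tilde U$ in $(z,\bar z,m)$ at the wave, with $(k,\mu,\Omega)$ frozen. Then $Q\Xi=I$. Differentiating \eqref{LS} at a zero of $g$ gives
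\[
L_0\Xi T(\varrho,\vartheta,w)=\e^2E\big[(2c\varrho+qw,\ 2\bar c\varrho+\bar qw,\ 0)+O(\nu)\big].
\]
We have $(I-P)E=O(\nu)$, and $L_0$ has a uniformly bounded inverse on the range of $I-P$. Hence $(I-P)\Xi T=O(\nu\e^2)$ in $\mathcal X$. From $P\Xi T=\Phi T-\Phi Q(I-P)\Xi T$ we conclude that
\[
\Phi T=\Xi T+O(\nu\e^2).
\]
Applying $QL_0$ gives the stated values of $M_1$ and $D$ at $\vs=0$. By \eqref{HW}, the first column of $H$ is $\e^{-1}\sum_j\om_j\partial_\e\cJ^j(\tilde U;k)+O(\nu\e)=2h(\om)+O(\nu)$.

Finally take $\e=0$, so that $L_\xi$ has constant coefficients. If also $\nu=0$, the last block is $S_{\rm low}$. In the coordinates $z_\pm$ the first block is diagonal, with entries $\lambda_*(k+\xi)-\lambda_*(k)$ and $\overline{\lambda_*(k-\xi)-\lambda_*(k)}$. By Taylor's theorem and the bound on $\mu$,
\[
\lambda_*(k+\xi)-\lambda_*(k)=-a(\xi,\xi)-2a(k-k_*,\xi)+O\big(|\xi|(|\xi|^2+|k-k_*|^2+|m|)\big).
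\]
In the coordinates $(\varrho,\vartheta)$ the leading terms become $\cA(k-k_*,\xi)$. Since $M_1$ is even in $\e$ and vanishes at $\e=\vs=0$, we have $M_1=M_1|_{\vs=0}+M_1|_{\e=0}+O(\e^2|\vs|)$. This gives the expansion of $M_1$, and the others follow by smoothness.
\end{proof}

For systems in $\cT$ we add two standard facts.

\begin{lemma}\label{l:loc}
For a system in $\cT$ and any small $\xi_0>0$, there is $\delta>0$ such that the following holds for all small waves and all $\xi$ in the slab. The spectrum of $L_\xi$ in $\{\Re\Lambda\ge-\delta\}$ is empty if $|\xi|\ge\xi_0$, and lies in $\spec M$ if $|\xi|\le\xi_0$.
\end{lemma}

\begin{proof}
Compare $L_\xi$ with the operator having multipliers $S(\xi+jk,0)-ij\Omega$. If $|\xi|\ge\xi_0$, the points $\xi+jk$ stay away from $0$ and $\pm k_*$. If $|\xi|\le\xi_0$, the critical eigenvalues lie well inside the disc of Proposition \ref{p:red}, and we exclude that disc. In either case Hypothesis \ref{h:glob}(1) gives, for some $\delta>0$ and $\Re\Lambda\ge-\delta$,
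\[
\big|(\Lambda+ij\Omega-S(\xi+jk,0))^{-1}\big|\le C(1+|\xi+jk|^2)^{-1}.
\]
The two operators differ by a second-order expression in $k\partial_\theta+i\xi$ with coefficients $O(\nu)$. A Neumann series completes the proof.
\end{proof}

\begin{lemma}\label{l:nonlin}
For a system in $\cT$, a spectrally unstable small wave is nonlinearly unstable in $H^s(\R^d)$, $s>d/2+1$. That is, there is $\delta>0$ such that some arbitrarily small initial perturbations grow to size $\delta$.
\end{lemma}

\begin{proof}
In a frame in which the wave is steady, the perturbation satisfies $y_t=\mathcal Ly+N(y)$, with $\mathcal L$ parabolic. The map $N$ is smooth and at least quadratic from $L^2(0,1;H^{s+1})\cap H^1(0,1;H^{s-1})$ to $L^2(0,1;H^{s-1})$. By maximal $L^2$ regularity and the implicit function theorem, the time-one map is $e^{\mathcal L}y+O(\|y\|^2)$ near $0$ in $H^s$. Cutting off a growing Bloch mode on large balls gives approximate eigenfunctions, so $e^{\mathcal L}$ has spectral radius greater than one. For a continuous map of this form on a Banach space, the origin is unstable \cite[Theorem 5.1.5]{He}.
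\end{proof}

\section{From the reduced problem to instability}

\subsection{The relaxation limit}
At frequencies $\xi=\e^2\eta$ the phase decouples, leaving the matrix
\[
\cR(\eta)=\begin{pmatrix}2\Re c&p\\-2ih(\eta)&-if(\eta)\end{pmatrix}.
\]

\begin{theorem}\label{t:inst}
Assume Hypothesis \ref{h:loc}. If some $\cR(\eta)$, $\eta\in\R^d$, has an eigenvalue with positive real part, then all small waves are spectrally unstable, with growth rate at least $\delta\e^2$ for a fixed $\delta>0$. This is the case under the condition
\begin{equation}\tag{U}\label{U}
\text{some $f(\om)$ has a real semisimple eigenvalue $s$ with $\chi\ne0$ and $s\chi\ge0$.}
\end{equation}
\end{theorem}

\begin{proof}
Take $\xi=\e^2\eta$ and let $\nu\to0$. By Proposition \ref{p:red}, $\e^{-2}M$ converges to a matrix whose second column vanishes and which, with its second row and column deleted, is $\cR(\eta)$. The first assertion follows from continuity of eigenvalues.

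By the Schur complement formula, the zeros of
\begin{equation}\label{Delta}
\Delta(\lambda)=\lambda-2\Re c+2i\rho\,p\big(\lambda+i\rho f(\om)\big)^{-1}h(\om)
\end{equation}
are eigenvalues of $\cR(\rho\om)$. As $\rho\to+\infty$ we have, locally uniformly in $\Re y>0$,
\[
\frac{\Delta(-i\rho s+y)}{i\rho}\to-s+\frac{2\chi}y\quad\text{if }s\ne0,\qquad
\frac{\Delta(\rho^{1/2}y)}{\rho^{1/2}}\to y+\frac{2i\chi}y\quad\text{if }s=0 .
\]
Under \eqref{U} the relevant limit has a zero with real part $2\chi/s>0$ or $|\chi|^{1/2}>0$. Hurwitz's theorem gives a zero of $\Delta$ with positive real part.
\end{proof}

For $r=1$, regard $f$ and $h$ as vectors in $\R^d$. If $p\ne0$, the theorem shows that all small waves are unstable unless the wave-induced flux $h$ is a multiple of the relative drift $f$.

\subsection{Resonance}
In the rest of this section and in the next, we fix $\kappa\in\R^d$ and $\beta\in\R^r$ and use the Ginzburg--Landau scaling
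\begin{equation}\label{scal}
k=k_*+\e\kappa,\qquad m=\e^2\beta,\qquad \vs=\e\tau=\e^2\rho .
\end{equation}
Then $\nu=O(\e)$, and
\begin{equation}\label{Mhat}
\hat M:=\e^{-2}M=\begin{pmatrix}\hat M_1&D\\-i\rho H&-i\rho W\end{pmatrix},\qquad
\hat M_1=\cC(c)+\cA(\kappa,\tau\om)+O\big((\e+|\vs|)(1+\tau^2)\big).
\end{equation}
The block $\hat M_1$ is smooth in $(\e,\tau,\om)$ up to $\e=0$, because $M_1$ is smooth in these variables and $O(\e^2)$. Where $\lambda+i\rho W$ is invertible, $\lambda$ is an eigenvalue of $\hat M$ exactly when
\begin{equation}\label{schur}
Z(\lambda)=\lambda-\hat M_1+i\rho D(\lambda+i\rho W)^{-1}H
\end{equation}
is singular.

\begin{theorem}\label{t:res}
Assume Hypothesis \ref{h:loc}, and suppose that zero is a semisimple eigenvalue of some $f(\om)$, with $\chi\ne0$. Then there is $C>0$ such that, for small $\e$, the waves \eqref{scal} satisfy
\[
\sup_\xi\,\Re\spec L_\xi\ge C^{-1}\e^{4/3}.
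\]
For systems in $\cT$, also $\sup_\xi\Re\spec L_\xi\le C\e^{4/3}$.
\end{theorem}

\begin{proof}
Take $\rho=\zeta\e^{-4/3}$, so that $|\xi|=\zeta\e^{2/3}$. Then
\[
\rho^{-1/2}Z(\rho^{1/2}y)=y-\rho^{-1/2}\hat M_1+iD(y+i\rho^{1/2}W)^{-1}H .
\]
As $\e\to0$, both $\rho^{-1/2}\hat M_1$ and $\rho^{1/2}(W-f(\om))$ are $O(\zeta^{3/2})+o(1)$, while $(y+i\rho^{1/2}f(\om))^{-1}\to P_0/y$. On compact subsets of $\Re y>0$ the determinant is therefore $y^2+2i\chi+O(\zeta^{3/2})+o(1)$. Fix $\zeta$ small. Rouch\'e's theorem gives a zero with $\Re y\ge\frac12|\chi|^{1/2}$, hence an eigenvalue $\zeta^{1/2}\e^{4/3}y$ of $L_\xi$.

For the upper bound we may assume by Lemma \ref{l:loc} that $|\xi|$ is small. Suppose that $\Lambda\in\spec M$ and $\Re\Lambda\ge\e^{4/3}$, and put $\Gamma=\Re\Lambda+|\xi|^2$. The diagonal blocks of $M$ differ from the normal matrix $-[[a(\xi,\xi)]]$ and from $S_{\rm low}(\xi)$ by $O(\e^2+\e|\xi|+|\xi|^3)$, which is small compared with $\Gamma$. By Lemma \ref{l:low} and $\Re a>0$, their resolvents at $\Lambda$ are $O(1/\Gamma)$. The off-diagonal blocks are $O(\e^2)$ and $O(|\xi|)$. Since $\Lambda$ is an eigenvalue, $\Gamma^2\le C\e^2|\xi|\le C\e^2\Gamma^{1/2}$, and so $\Gamma=O(\e^{4/3})$.
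\end{proof}

\section{From the reduced problem to stability}

The strict opposite of \eqref{U} is the mean-mode condition
\begin{equation}\tag{M}\label{M}
\text{every $f(\om)$ has $r$ distinct real eigenvalues $s_j$, and $s_j\chi_j<0$ for each $j$.}
\end{equation}
It makes $f(\om)$ invertible, so that \eqref{chat} is defined. The linearization of the Darcy model about a plane wave of unit amplitude is then
\[
\cD(\kappa,\tau\om)=\cC(\hat c(\om))+\cA(\kappa,\tau\om).
\]
Strict Darcy stability is the condition
\begin{equation}\tag{D}\label{D}
\Re\hat c(\om)<0\quad\text{and}\quad\Re\spec\cD(\kappa,\tau\om)\le-\delta\tau^2\qquad\text{for some $\delta>0$ and all $\tau>0$, $\om$.}
\end{equation}
For $\kappa=0$ and $\alpha=a(\om,\om)$, the matrix $\cD$ is real, with trace $2\Re\hat c-2\tau^2\Re\alpha$ and determinant $\tau^4|\alpha|^2-2\tau^2\Re(\bar\alpha\hat c)$. For systems in $\cT$, \eqref{D} is in this case equivalent to the Benjamin--Feir--Newell type inequalities
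\begin{equation}\label{BFN}
\Re\hat c(\om)<0,\qquad\Re\big(\overline{a(\om,\om)}\,\hat c(\om)\big)<0\qquad\text{for all }\om .
\end{equation}

\begin{lemma}\label{l:relax}
Fix $\om$ for which the requirements in \eqref{M} hold and $\Re\hat c(\om)<0$. Put
\[
s_0=0,\qquad\gamma_0=-2\Re\hat c(\om),\qquad\gamma_j=-\frac{2\chi_j}{s_j},\qquad\Psi(z)=\sum_{j=0}^r\frac{\gamma_j}{z-s_j}.
\]
Then $\Re c<0$, and $\Psi$ has $r$ real nonzero zeros $z_j$, at which $\Psi'<0$. For $\rho>0$ the eigenvalues of $\cR(\rho\om)$ are the numbers $-i\rho z$ with $\Psi(z)=i\rho$, and they have negative real part.
\end{lemma}

\begin{proof}
All $\gamma_j$ are positive, and $\Re\hat c=\Re c-\sum\chi_j/s_j$ gives $\sum_{j=0}^r\gamma_j=-2\Re c$. Between consecutive poles $\Psi$ decreases from $+\infty$ to $-\infty$, which gives the $z_j$. From \eqref{Delta},
\begin{equation}\label{DeltaPsi}
\Delta(-i\rho z)=-i\rho z-2\Re c+2\sum_{j=1}^r\frac{\chi_j}{s_j-z}=z\big(\Psi(z)-i\rho\big).
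\end{equation}
The equation $\Psi=i\rho$ has $r+1$ roots, none at a pole, and these account for all the eigenvalues. Since $\Im\Psi(z)=-\Im z\sum\gamma_j|z-s_j|^{-2}$, each root has $\Im z<0$. Finally, $\Re(-i\rho z)=\rho\Im z$.
\end{proof}

\begin{theorem}\label{t:stab}
Let a system in $\cT$ satisfy \eqref{M}. If \eqref{D} holds, the waves \eqref{scal} are diffusively stable for all small $\e>0$. If some $\cD(\kappa,\tau\om)$, $\tau>0$, has an eigenvalue with positive real part, they are spectrally unstable for all small $\e>0$.
\end{theorem}

\begin{proof}
For fixed $\tau>0$, we have $Z(\lambda)\to\lambda-\cD(\kappa,\tau\om)$ locally uniformly as $\e\to0$. This proves the second assertion.

Assume \eqref{D}. At $\xi=0$ the second column and the last $r$ rows of $\hat M$ vanish, and the remaining eigenvalue is $2\Re c+O(\e)<0$. So zero has multiplicity $r+1$. By Lemma \ref{l:loc}, it suffices to find $\xi_0,\delta>0$ such that
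\begin{equation}\label{goal}
\Re\spec\hat M\le-\delta\tau^2\qquad\text{for $0<\vs\le\xi_0$ and small $\e$.}
\end{equation}
We choose in turn a small $\tau_0$, a small $\rho_0$, a large $\rho_1$ and a small $\xi_0$, and take $\e$ small last. All estimates are uniform in $\om$ by compactness, and $\delta$ may decrease from line to line.

\smallskip
\emph{Step 1: the phase eigenvalue, for $\tau\le\tau_0$.} We have
\[
Z(i\tau y)=i\tau y-\hat M_1+D(W+\e y)^{-1}H .
\]
The second column vanishes at $\tau=0$, so $(i\tau)^{-1}\det Z(i\tau y)$ is smooth in $(\e,\tau)$ and holomorphic in $y$. At $\e=\tau=0$ it is affine in $y$, with slope $-2\Re\hat c\ne0$. It therefore has a locally unique smooth zero $y(\e,\tau)$. By the conjugation symmetry $\Im y$ is odd in $\tau$. Hence the eigenvalue $\lambda_{\rm ph}=i\tau y$ has real part $\tau^2\pi(\e,\tau)$, with $\pi$ smooth. At $\e=0$ it is an eigenvalue of $\cD$, so $\pi(0,\tau)\le-\delta$. Thus, for small $\e$,
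\[
|\lambda_{\rm ph}|\le C\tau,\qquad\Re\lambda_{\rm ph}\le-\tfrac12\delta\tau^2\qquad(0<\tau\le\tau_0).
\]
We take $\tau_0\le1$ so small that $C\tau_0<\gamma_*:=\frac12\min_{\om,\,0\le j\le r}\gamma_j(\om)$.

\smallskip
\emph{Step 2: $\rho\le\rho_0$.} One eigenvalue of $\hat M$ is close to $2\Re c$. To find $r$ more, divide the second column and the last $r$ rows of $-i\rho z-\hat M$ by $i\rho$. Since $\tau=\e\rho$ and $\vs=\e^2\rho$, and the second columns of $\hat M_1$ and $H$ vanish at $\vs=0$, the resulting matrix is smooth in $(\e,\rho)$. At $\e=0$ its second column is $(0,-z,0)^T$, and by \eqref{DeltaPsi} its determinant is
\[
-z^2\det\big(f(\om)-z\big)\,\big(\Psi(z)-i\rho\big).
\]
Each $z_j$ therefore continues to a smooth zero $z_j(\e,\rho)$. Its imaginary part is odd in $\rho$, and $\partial_\rho z_j(0,0)=i/\Psi'(z_j)$. So
\[
\Re\big(-i\rho z_j(\e,\rho)\big)=\rho^2\big(1/\Psi'(z_j)+O(\e+\rho)\big)\le-\delta\rho^2\le-\delta\tau^2 .
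\]
These $r$ eigenvalues are distinct and have modulus comparable to $\rho$, whereas $\lambda_{\rm ph}=O(\e\rho)$. We have found all $r+2$ eigenvalues.

\smallskip
\emph{Step 3: $\rho_0\le\rho\le\rho_1$.} As $\e\to0$, the spectrum of $\hat M$ converges uniformly to $\{0\}\cup\spec\cR(\rho\om)$. By Lemma \ref{l:relax}, $r+1$ eigenvalues have real part at most $-\delta$. The remaining one is $\lambda_{\rm ph}$.

\smallskip
\emph{Step 4: $\rho\ge\rho_1$ and $\vs\le\xi_0$.} Here $\varpi=(1+\tau^2)/\rho=\rho^{-1}+\vs$ is small. Put $K=W^{-1}H$ and $G=\hat M_1-DK$. Replacing $w$ by $w+K(\varrho,\vartheta)^T$ transforms $\hat M$ into
\[
\begin{pmatrix}G&D\\KG&-i\rho W+KD\end{pmatrix}.
\]
The graph of $X:\C^2\to\C^r$ is invariant if $X=(i\rho W)^{-1}(KG+KDX-XG-XDX)$. As $G=O(1+\tau^2)$, the contraction mapping theorem gives a solution $X=O(\varpi)$. Consequently
\[
\spec\hat M=\spec(G+DX)\cup\spec(-i\rho W+KD-XD).
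\]

The eigenvalues $\tilde s_j$ of $W$ are simple and smooth, with imaginary parts odd in $\vs$. At $\nu=0$ we have $W=f(\om)-i\vs e(\om)+O(\vs^2)$. Hence
\[
\Im\tilde s_j=-\vs\big(e_j+O(\e+\vs)\big),\qquad e_j=\tr\big(P_{s_j}e(\om)\big),
\]
and $e_j>0$ by Hypothesis \ref{h:glob}(2). Also $KD=2f(\om)^{-1}h(\om)p+O(\e+\vs)$. By perturbation of simple eigenvalues, the second block has eigenvalues $-i\rho\tilde s_j+2\chi_j/s_j+O(\e+\varpi)$. Since $\rho\vs=\tau^2$, their real parts are at most $-\frac12(\gamma_j+e_j\tau^2)$.

The first block is $\cD+O\big((\e+\varpi)(1+\tau^2)\big)$. For $\tau\ge\tau_0$ the matrices $\cD/(1+\tau^2)$ form a bounded set, with spectra uniformly in the open left half-plane. This property survives small perturbations, and gives \eqref{goal}. For $\tau\le\tau_0$ the first block is close to $\cC(\hat c)$, and has an eigenvalue with real part at most $-\gamma_0/2$. Then $r+1$ eigenvalues of $\hat M$ have real part at most $-\gamma_*$, and the remaining one is $\lambda_{\rm ph}$. This completes the proof of \eqref{goal}.
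\end{proof}

\section{The topological obstruction}

\subsection{The generic alternative}
Let $\cU\subset\cT$ be the set of systems for which some $\cR(\eta)$ has an eigenvalue with positive real part. It is open, and contains the systems satisfying \eqref{U}.

\begin{lemma}\label{l:onto}
Adding terms $\Delta(\mathsf Q(u,u))$ and $-\sum_j\partial_j(|u|^2y_j)$ to the right side of \eqref{sys}, with $\mathsf Q$ a symmetric bilinear map and $y_j\in\R^n$, leaves $S$ unchanged. The resulting change in $(p,h)$ is a surjective linear function of $(\mathsf Q,y_1,\dots,y_d)$.
\end{lemma}

\begin{proof}
Both terms have the form allowed in \eqref{sys}, and neither changes $S$, $u_0$ or $\psi$. Linearity follows from \eqref{hform} and the definition of $q$. The second term changes $h_j$ by $2|\phi|^2\Pi y_j$, which is arbitrary. The first adds a derivative to the flux, so does not change $h$, and changes $pm$ by $-2|k_*|^2\Re\big(\ell\,\mathsf Q(Rm,\phi)\big)$.

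If these last functionals did not span $\R^{1\times r}$, they would all vanish at some $m\ne0$. Take $\mathsf Q=y\,\mathsf b(\cdot,\cdot)$, with $y\in\R^n$ and $\mathsf b$ a scalar symmetric form. Then $\mathsf b(Rm,\Re(\phi\ell)y)=0$ for all $\mathsf b$ and $y$, whence $\Re(\phi\ell)=0$. This contradicts $\tr(\phi\ell)=1$.
\end{proof}

\begin{proposition}\label{p:dense}
Every system in $\cT$ that violates \eqref{M} is a limit of systems in $\cT$ that satisfy \eqref{U}.
\end{proposition}

\begin{proof}
Let \eqref{M} fail at $\om_0$, for an eigenvalue $s$. This eigenvalue is real and semisimple by Hypothesis \ref{h:glob}(2). Suppose first that $s\chi\ge0$. If $\chi\ne0$, then \eqref{U} holds already. If $\chi=0$, a small change of $(p,h)$ gives the nonzero bilinear form $pP_sh(\om_0)$ either sign, and Lemma \ref{l:onto} provides such a change within $\cT$.

In the remaining case $s\ne0$ is a multiple eigenvalue, so $\Sigma$ is constant. Write $(\cdot,\cdot)$ for the inner product it defines. By Lemma \ref{l:onto} we may assume that $y\mapsto py$ and $y\mapsto(y,h(\om_0))$ are linearly independent on the eigenspace. There is then a unit eigenvector $y$ with $s\,(py)\,(y,h(\om_0))>0$. Let $P_y$ be the $\Sigma$-orthogonal projection on $y$. Add $\delta\om_{0,j}RP_y\Pi u$ to $\sF^j$, and add $\delta'\Delta u$ to the right side of \eqref{sys}.

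The last term subtracts $\delta'|k|^2$ from every eigenvalue. Since $\Re a>0$, the maximum of $\Re\lambda_*(\cdot,0,0)$ near $k_*$ is smooth in $(\delta,\delta')$, with $\delta'$-derivative $-|k_*|^2$. Choose $\delta'=O(\delta)$ so that this maximum is zero, and take the maximizer as the new $k_*$. The new pencil is
\[
f(\om)+\delta(\om_0\cdot\om)P_y-(v_\delta\cdot\om)I,
\]
where $v_\delta=O(\delta)$ is the change in group velocity. It is still symmetrized by $\Sigma$, and the inequality in Hypothesis \ref{h:glob}(2) persists by compactness. Hypothesis \ref{h:glob}(1) persists near $k=0$ by Lemma \ref{l:low}, near $\pm k_*$ by construction, at infinity by parabolicity, and elsewhere by compactness. So the new system lies in $\cT$.

For small $\delta\ne0$, the new $f(\om_0)$ has a simple eigenvalue $s+O(\delta)$ with eigenprojection $P_y$. Its coupling constant tends to $(py)(y,h(\om_0))$ as $\delta\to0$. Hence \eqref{U} holds.
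\end{proof}

\subsection{Counting conservation laws}
It remains to decide when \eqref{M} is possible.

\begin{proposition}\label{p:div}
If $d\ge2$ and \eqref{M} holds, then $N_d$ divides $r$.
\end{proposition}

\begin{proof}
The matrices $f(\om)$ are invertible and the sphere is connected, so the number $r'$ of positive eigenvalues is constant. As $f(-\om)=-f(\om)$, we have $r=2r'$. Since $\chi_j\ne0$, the covector $p$ annihilates no eigenvector. The positive eigenvalues, in increasing order, therefore have unique eigenvectors $y_1(\om),\dots,y_{r'}(\om)$ with $py_j=1$, and these are continuous on the whole sphere.

The $y_j(-\om)$ are eigenvectors for the negative eigenvalues of $f(\om)$. Hence the vectors
\[
y_j(\om)+y_j(-\om),\qquad y_j(\om)-y_j(-\om),\qquad j=1,\dots,r',
\]
form a basis of $\R^r$ for every $\om$. Over $\R P^{d-1}$, each even vector spans a trivial line bundle and each odd vector spans a copy of $\mathbb L$. Thus $r'\mathbb L\oplus\R^{r'}$ is trivial, and $r'([\mathbb L]-1)=0$. By Proposition \ref{p:top}(1), $N_d/2$ divides $r'$.
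\end{proof}

For $d=2$ no $K$-theory is needed. The determinant of the basis never vanishes, and is multiplied by $(-1)^{r'}$ under $\om\to-\om$, so $r'$ is even.

We can now prove our main result.

\begin{theorem}\label{t:main}
Let $d\ge2$ and $r\ge1$.
\begin{enumerate}
\item If $N_d$ does not divide $r$, then $\cU$ is open and dense in $\cT$. For every system in $\cU$, all small waves are spectrally unstable, and nonlinearly unstable in $H^s(\R^d)$, $s>d/2+1$.
\item If $N_d$ divides $r$ and $n\ge r+2$, there is a nonempty open subset of $\cT$ on which the waves with $k=k_*$ and $m=0$ are diffusively stable for all small $\e>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{p:div} no system satisfies \eqref{M}, so $\cU$ is dense by Proposition \ref{p:dense}. Instability follows from Theorem \ref{t:inst} and Lemma \ref{l:nonlin}.

(2) Conditions \eqref{M} and \eqref{BFN} are open, so by Theorem \ref{t:stab} one example suffices. Let $r'=r/2$, take $\mathcal O$ from Proposition \ref{p:top}(2), and put $\mathsf K=\diag(1,2,\dots,r')$. In the model \eqref{model}, choose
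\begin{equation}\label{pencil}
f(\om)=\begin{pmatrix}0&\mathsf K\mathcal O(\om)\\\mathcal O(\om)^T\mathsf K&0\end{pmatrix},\qquad
p=(\underbrace{1,\dots,1}_{r'},0,\dots,0),\qquad h(\om)=-\frac1rf(\om)p^T .
\end{equation}
The symmetric matrix $f(\om)$ has the simple eigenvalues $s=\pm j$, $1\le j\le r'$, with unit eigenvectors $2^{-1/2}(\be_j,\pm\mathcal O(\om)^T\be_j)$. Therefore $\chi=-s/(2r)$, and \eqref{M} holds. Further, $\hat c=-1+|p|^2/r=-\frac12$ and $a(\om,\om)=1$, so \eqref{BFN} holds. If $n>r+2$, append decoupled equations $y_t=\Delta y-y$.
\end{proof}

\begin{remark}
If $f$ is strictly hyperbolic, part (1) holds with the linear part of the system fixed, since only the first case of Proposition \ref{p:dense} occurs. The pairs $(p,h)$ violating \eqref{U} then form a semialgebraic set with empty interior, so the exceptional quadratic terms lie in an algebraic hypersurface. If $r$ is odd, the odd function $\det f(\om)$ has a zero. By Lemma \ref{l:onto}, Theorem \ref{t:res} then applies for every linear part occurring in $\cT$ and for generic quadratic terms.
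\end{remark}

\section{Systems with symmetry}\label{s:sym}

\subsection{Reflection symmetry}
Genericity cannot be dropped from Theorem \ref{t:main}(1). In \eqref{model}, take $d=2$, $r=1$, $p=1$, $f(\om)=\om_1$ and $h(\om)=-\frac12\om_1+\delta\om_2$. In the variables $z=(\e+\varrho+i\vartheta)e^{ix_1}$ and $B=\e w$, the linearization about the wave with $k=k_*$, $m=0$ has constant coefficients. Its spectrum at frequency $\xi$ is exactly
\[
-|\xi|^2+\big(\{0\}\cup\e^2\spec\cR(\xi/\e^2)\big).
\]
For $\delta=0$ the system is invariant under $x_2\to-x_2$, and $\cR(\eta)$ depends only on $\eta_1$. Lemma \ref{l:relax} shows that the wave is diffusively stable. For every $\delta\ne0$, the direction $\om=\be_2$ is resonant with $\chi=\delta$, and all small waves are unstable. The equations for solutions independent of $x_2$ are the same in the two cases.

\subsection{Isotropic systems}
Suppose that, in its original frame, \eqref{sys} is equivariant under $O(d)$, acting on $u$ by a linear representation and on the fluxes accordingly. The critical wave vectors then fill a sphere, so we assume only Hypothesis \ref{h:loc}. We take $k_*=|k_*|\be_1$; the group velocity is parallel to $\be_1$.

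Consider first conservation of mass and momentum, with sound speed $c_s>0$. Then $f(\om)$ has the simple acoustic eigenvalue $c_s-v_g\cdot\om$. If $|v_g|\ge c_s$, it vanishes on the Cherenkov cone $v_g\cdot\om=c_s$. By Theorems \ref{t:inst} and \ref{t:res}, small waves with supersonic group velocity are unstable unless the coupling constant vanishes on this cone, and in the scaling \eqref{scal} the growth rate is at least of order $\e^{4/3}$.

When only scalars are conserved, as in vasculogenesis models with friction, $f(\om)$ and $h(\om)$ are both proportional to $\om_1$. Theorem \ref{t:inst} then yields only the one-dimensional conditions. There is nevertheless a further restriction, expressing transverse hyperbolicity of the averaged equations in the spirit of \cite{OZ1}.

\begin{proposition}
Let $d\geq2$, and let an isotropic system whose conserved variables are $O(d)$-invariant satisfy Hypothesis \ref{h:loc}, with $\Re c\ne0$. All small waves are spectrally unstable if
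\[
\Big(\Im q-\frac{\Im c}{\Re c}\Re q\Big)h(k_*)>0 .
\]
\end{proposition}

\begin{proof}
Fix a small wave. After a rotation we may assume that $k=|k|\be_1$. Take $\xi=\vs\be_2$. Since $v_g\cdot\xi=0$, the operator $L_\xi$ is the same in the original frame, in which we now work. Constant states have zero flux there, so $J:=\cJ^1(U;k)=\e^2(h_1+O(\nu))$.

The reflection $x_2\to-x_2$ multiplies $\phi$ by $\pm1$. Composing it if necessary with the shift by $\pi$, we obtain an involution $\mathcal Z$ with $Q\mathcal Z=Q$ and $\mathcal ZE=E$. By uniqueness $\mathcal ZU=U$, and so $\mathcal ZL_\xi=L_{-\xi}\mathcal Z$. Thus $M$ is even in $\vs$.

Rotation through an angle $\alpha$ in the $(x_1,x_2)$-plane gives a wave $(U_\alpha,k_\alpha)$ with the same $\mu$ and $\Omega$. At $\alpha=0$ we have $\partial_\alpha k_\alpha=|k|\be_2$ and $\partial_\alpha\cJ^2(U_\alpha;k_\alpha)=J$. The derivative $\dot U=\partial_\alpha U_\alpha$ is odd under $\mathcal Z$, so $Q\dot U=0$. At $\xi=0$ one has the identities $\partial_{\xi_2}L_\xi U'=i\partial_{k_2}\cN$ and $\partial_{\xi_2}\cJ^2_\xi U'=i\partial_{k_2}\cJ^2$. Hence $Y=U'+i\vs\dot U/|k|$ satisfies
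\[
L_\xi Y=O(\vs^2),\qquad\cJ^2_\xi Y=i\vs J/|k|+O(\vs^2).
\]
The first relation gives $Y=\Phi QY+O(\vs^2)$, so the second column of $\Phi T$ is $Y/\e+O(\vs^2)$. By \eqref{HW}, the $(w,\vartheta)$ block of $M$ is $\vs^2J/(\e^2|k|)+O(\vs^3)$.

Multiply the block columns of $\vs y-M$ by $\vs,1,\vs$ and divide its block rows by $\vs,\vs,\vs^2$. As $\vs\to0$, the result converges to
\[
\begin{pmatrix}-M_{\varrho\varrho}&0&-M_{\varrho w}\\-M_{\vartheta\varrho}&y&-M_{\vartheta w}\\0&-J/(\e^2|k|)&yI\end{pmatrix},
\]
with the entries of $M$ evaluated at $\vs=0$. This matrix is singular when
\[
y^2=\Big(M_{\vartheta w}-\frac{M_{\vartheta\varrho}}{M_{\varrho\varrho}}M_{\varrho w}\Big)\frac J{\e^2|k|}
=\frac{\e^2}{|k_*|}\Big[\Big(\Im q-\frac{\Im c}{\Re c}\Re q\Big)h_1+O(\nu)\Big].
\]
The right side is positive, so there is a root $y>0$. By Hurwitz's theorem, $M$ has an eigenvalue with positive real part for small $\vs>0$.
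\end{proof}

\end{document}
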